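\documentclass[nofootinbib,aps,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A Formula for the Hodge Numbers of Complete Intersection Calabi-Yau Four-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Neural networks can predict Hodge numbers of complete intersection Calabi-Yau four-folds from the configuration matrix, and this led He and Lukas to suggest that a formula exists. In this letter we find and prove such a formula. It gives $h^{1,1}$, $h^{2,1}$, $h^{3,1}$ and $h^{2,2}$ for every such four-fold in terms of the Euler numbers of certain sub-matrices. The coefficients depend only on the ambient space and on the positions of the zeros in the matrix. No training data and no computation of cohomology groups are needed. We extend the result to all Hodge numbers of smooth complete intersections of any dimension in products of projective spaces, including Calabi-Yau five-folds, and we identify the cohomology classes which are being counted.
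\end{abstract}

\maketitle

\section{Introduction}
\noindent The Euler number of a complete intersection in a product of projective spaces can be read off from the degrees of its defining polynomials. The individual Hodge numbers are much harder to obtain. As soon as some degrees vanish, the Lefschetz hyperplane theorem no longer applies, and one usually resorts to spectral sequences whose maps have to be analysed case by case. In this letter we show that, for the Hodge numbers of complete intersection Calabi-Yau (CICY) manifolds, all of this can be replaced by a formula.

CICY three-folds were listed in Ref.~\cite{CDLS} and their Hodge numbers computed in Ref.~\cite{GHL89}. The same was done for the roughly $900000$ four-folds in Refs.~\cite{GHL13,GHL14}. He and Lukas~\cite{HL} trained neural networks on the four-fold data. They reached 96\% accuracy for $h^{1,1}$ and 27\% for $h^{3,1}$. A two-branch network raised the latter figure to 98\% on the $4\times4$ configuration matrices, and they asked for the formula behind this success. Erbin, Finotello, Schneider and Tamaazousti~\cite{EFST} later obtained test accuracies of 100\% for $h^{1,1}$ and $h^{2,1}$ and 96\% for $h^{3,1}$, by training on 80\% of the list. With the Euler number supplied, they report 100\% for all Hodge numbers. These results are empirical, and a recent review~\cite{JM} still refers to simple formulae as unknown. For five-folds even the data is incomplete: Ref.~\cite{AALS} determined the Hodge numbers for 53.7\% of the non-product configurations it constructed.

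There are also general toric methods, namely the algorithm of Danilov and Khovanskii~\cite{DK} and the generating function of Batyrev and Borisov~\cite{BB}. The latter applies to CICYs in principle, but it is a sum over pairs of faces of a cone whose dimension reaches $44$ for the four-fold list. It has been reduced to closed expressions in co-dimension two~\cite{DN,BJRR}. For three-folds, it is known that del Pezzo sub-configurations account for non-ambient divisors in many cases~\cite{AGGL}. Very recently, Chen~\cite{Chen} proved a Lefschetz-type theorem for fibre products of two Lefschetz fibrations, which covers some special CICYs in every dimension.

We borrow from Ref.~\cite{DK} the general strategy of combining a vanishing theorem for affine varieties with duality and the index theorem. Our new step is to show that only a small family of sub-matrices contributes, and to solve the resulting recursion. For four-folds the outcome is Eqs.~(\ref{h11}), (\ref{h21}) and (\ref{h31}). For arbitrary dimension it is Eq.~(\ref{all}). All results are derived analytically and the examples are worked by hand. We have not run a computer comparison with the published lists.

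\section{Background and notation}
\subsection{CICY four-folds}
\noindent Let $A=\IP^{n_1}\times\cdots\times\IP^{n_m}$, with all $n_i\geq1$ and hyperplane classes $J_i$. Let $Q=({q^i}_a)$ be an $m\times K$ matrix of non-negative integers without a zero row or column. Column $a$ is the multi-degree of a generic polynomial, whose zero locus has class $x_a=\sum_i{q^i}_aJ_i$. We assume that the common zero locus $X$ is non-empty, so that it is smooth of dimension $d=\sum_in_i-K$. All transverse choices of polynomials are deformation equivalent, so our Hodge numbers apply to each of them. Cohomology is taken with rational coefficients.

We call $X$ a CICY if $\sum_a{q^i}_a=n_i+1$ for all $i$, if $X$ is connected and if
\begin{equation}\label{strict}
 h^{p,0}(X)=0\quad\mbox{for}\quad 0<p<d\;.
\end{equation}
The last condition follows from holonomy $SU(d)$, as assumed in Ref.~\cite{HL}. We take $d\geq3$ for CICYs, and we will say explicitly when the CICY conditions are used. For CICY four-folds the Euler number $\chi$ and the Hodge numbers obey~\cite{SVW}
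\begin{align}
 \chi&=6\,(8+h^{1,1}+h^{3,1}-h^{2,1})\;,\label{euler4}\\
 h^{2,2}&=44+4h^{1,1}+4h^{3,1}-2h^{2,1}\;.\label{h22}
\end{align}

\subsection{Sub-configurations and bases}\label{s:bases}
\noindent Write $C=\{1,\ldots,K\}$ for the set of columns. For $S\subseteq C$, let $I(S)$ be the set of rows with a non-zero entry in some column of $S$, and set $m_S=|I(S)|$. We split $A=A_S\times A'_S$, where $A_S$ contains the factors labelled by $I(S)$. The polynomials in $S$ define a sub-variety $X_S\subseteq A_S$. It is non-empty, since $X$ projects into it, and by Bertini's theorem it is smooth of dimension
\begin{equation}
 d_S=\sum_{i\in I(S)}n_i-|S|\;.
\end{equation}
In particular, $X_C=X$ and $X_\emptyset$ is a point. The Euler number of $X_S$ is
\begin{equation}\label{chiS}
 \chi_S=\int_{A_S}\prod_{i\in I(S)}(1+J_i)^{n_i+1}\prod_{a\in S}\frac{x_a}{1+x_a}\;,
\end{equation}
where the integral extracts the coefficient of $\prod_{i\in I(S)}J_i^{n_i}$. More generally, Hirzebruch's formula~\cite{Hirz} gives
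\begin{equation}\label{chiy}
 \sum_p\chi(X_S,\Omega^p)\,y^p=\int_{A_S}\prod_{i\in I(S)}\frac{\tau(J_i)^{n_i+1}}{1+y}\prod_{a\in S}\frac{x_a}{\tau(x_a)}
\end{equation}
with $\tau(x)=x(1+ye^{-x})/(1-e^{-x})$.

We call $S$ a {\em base} if adding columns always raises the dimension, that is, if
\begin{equation}\label{base}
 d_T>d_S\quad\mbox{for all}\quad T\supsetneq S\;.
\end{equation}
The set of bases is denoted by $\cB$, and the bases with $d_S=k$ form $\cB_k$. The set $C$ is a base. All other bases have $d_S<d$ and are called {\em proper}. Note that $\cB$ depends only on the $n_i$ and on the positions of the zeros in $Q$. We need two properties of bases.

\vskip 1mm
\noindent{\em (i) Every $T\subseteq C$ lies in a unique smallest base $\bar T$, and $d_{\bar T}\leq d_T$.}
\vskip 1mm

To see this, note that $I(S\cup T)=I(S)\cup I(T)$ and $I(S\cap T)\subseteq I(S)\cap I(T)$. Therefore
\begin{equation}\label{submod}
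 d_{S\cup T}+d_{S\cap T}\leq d_S+d_T\;.
\end{equation}
Among the supersets of $T$ of least dimension, choose a maximal one and call it $\bar T$. It is a base and $d_{\bar T}\leq d_T$. If $S\supseteq T$ is any base, then $d_{S\cap\bar T}\geq d_{\bar T}$, so Eq.~(\ref{submod}) gives $d_{S\cup\bar T}\leq d_S$. By Eq.~(\ref{base}) this forces $\bar T\subseteq S$.

It follows that $\bar\emptyset$ is the only base of dimension zero. Any base $S$ can be reached from it by repeatedly adding a column of $S$ and passing to the smallest base containing the result. Each step raises the dimension, so $S=\bar T$ for some $T$ with $|T|\leq d_S$. A four-fold with $K\leq20$, the maximum in the list, thus has at most $\sum_{k\leq3}\binom{20}{k}=1351$ proper bases.

\vskip 1mm
\noindent{\em (ii) For a base $S$, the projection $X\to X_S$ is surjective. If $X$ is a CICY and $S$ is proper, then $X_S$ is connected and $h^{p,0}(X_S)=0$ for all $p>0$.}
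\vskip 1mm

Indeed, every fibre is the zero locus of a section of a vector bundle on $A'_S$ with top Chern class
\begin{equation}\label{phi}
 \phi_S=\prod_{a\notin S}\Big(\sum_{i\notin I(S)}{q^i}_aJ_i\Big)\;.
\end{equation}
For $T\subseteq C\setminus S$, Eq.~(\ref{base}) implies $|T|\leq\sum_{i\in I(T)\setminus I(S)}n_i$. By Hall's marriage theorem we can then assign to each $a\notin S$ a row $i\notin I(S)$ with ${q^i}_a>0$, such that row $i$ is used at most $n_i$ times. There are no cancellations in Eq.~(\ref{phi}), so $\phi_S\neq0$ and every section has a zero. This proves surjectivity. Holomorphic forms on $X_S$ therefore pull back injectively to $X$, and the second statement follows from Eq.~(\ref{strict}) and $d_S<d$.

The maps $X\to X_S$ are fibrations of the kind called ``obvious'' in Refs.~\cite{GHL14,AGGL}, which explains our terminology. Finally, we require the M\"obius function~\cite{Rota} of $\cB$. For bases $R\subseteq S$ it is defined by $\mu(S,S)=1$ and
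\begin{equation}
 \mu(R,S)=-\sum_{T\in\cB,\;R\subsetneq T\subseteq S}\mu(T,S)\qquad(R\neq S)\;.
\end{equation}
All sums involving $\mu$ run over bases only.

\subsection{A Lefschetz identity}
\noindent For a smooth projective variety $Y$, define the Hodge polynomial $e(Y)=\sum(-1)^{p+q}h^{p,q}(Y)u^pv^q$. Since
\begin{equation}\nonumber
 e(A_S)=\prod_{i\in I(S)}\big(1+uv+\cdots+(uv)^{n_i}\big)
\end{equation}
has constant term one, the ratio $F_S=e(X_S)/e(A_S)$ is a power series in $u$ and $v$. We write $O(k)$ for a series without terms of total degree less than $k$. Everything below rests on the following statement, which does not need the CICY conditions.

\vskip 1mm
\noindent{\em For every base $S$,}
\begin{equation}\label{lef}
 \sum_{R\subseteq S}\mu(R,S)\,F_R=O(d_S)\;.
\end{equation}

If $\emptyset$ and $C$ are the only bases, this says that $X$ and $A$ have the same Hodge numbers below the middle degree, as in the usual Lefschetz theorem.

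For the proof, fix any non-empty $T\subseteq C$. The polynomials in $T$ define smooth hypersurfaces $D_a\subset A_T$ which cross normally. Their sum has positive degree in every factor of $A_T$, so it is ample and its complement $U$ is smooth and affine. By the Andreotti-Frankel theorem~\cite{AF} and Poincar\'e duality, $H^l_c(U)=0$ for $l<\dim A_T$.

For $R\subseteq T$ set $D_R=\bigcap_{a\in R}D_a$, with $D_\emptyset=A_T$. There is a spectral sequence
\begin{equation}\nonumber
 E_1^{j,k}=\bigoplus_{R\subseteq T,\;|R|=j}H^k(D_R)\;\Longrightarrow\;H_c^{j+k}(U)\;,
\end{equation}
whose first differential is the alternating sum of the restriction maps. It is the Poincar\'e dual of Deligne's weight spectral sequence and degenerates at $E_2$ (Ref.~\cite{Deligne}, Corollary 3.2.13). If $k<d_T$, then $j+k<\dim A_T$ for all $j\leq|T|$, so that $E_2^{j,k}=0$. In other words, the sequence
\begin{equation}\label{exact}
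 0\to H^k(A_T)\to\bigoplus_{a\in T}H^k(D_a)\to\cdots\to H^k(X_T)\to0
\end{equation}
is exact for $k<d_T$.

The maps in Eq.~(\ref{exact}) preserve Hodge type. Moreover, $D_R$ is the product of $X_R$ with the projective spaces labelled by $I(T)\setminus I(R)$, so $e(D_R)=e(A_T)F_R$. Taking alternating sums of Hodge numbers and dividing by $e(A_T)$, we find
\begin{equation}\label{GT}
 G_T:=\sum_{R\subseteq T}(-1)^{|T|-|R|}F_R=O(d_T)\;,
\end{equation}
where the sum is over all subsets. This also holds, trivially, for $T=\emptyset$.

Inclusion-exclusion gives $F_S=\sum_{T\subseteq S}G_T$. If $S$ is a base, then $T\subseteq S$ is equivalent to $\bar T\subseteq S$, by (i). Hence
\begin{equation}\nonumber
 F_S=\sum_{R\in\cB,\;R\subseteq S}\Gamma_R\;,\qquad\Gamma_R:=\sum_{T:\;\bar T=R}G_T\;.
\end{equation}
Each $T$ in the last sum has $d_T\geq d_R$, so $\Gamma_R=O(d_R)$. By M\"obius inversion, $\Gamma_S$ is the left-hand side of Eq.~(\ref{lef}). This completes the proof.

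\section{Computing $h^{1,1}$}\label{s:h11}
\noindent We now take $X$ to be a CICY and extract the terms linear in $u$ from Eq.~(\ref{lef}). It costs nothing to keep the dimension $d$ general at first.

\subsection{Expanding the identity}
\noindent To each base we attach the integers
\begin{equation}\label{eta}
 \eta_S=-\chi(X_S,\Omega^1)-m_S\;,\quad g_S=\sum_{R\subseteq S}\mu(R,S)\,\eta_R\;.
\end{equation}
They are explicit functions of $Q$, by Eq.~(\ref{chiy}).

\vskip 1mm
\noindent{\em For every CICY $d$-fold and $2\leq q\leq d-1$,}
\begin{align}
 h^{1,1}(X)&=m+\sum_{S\in\cB,\;d_S\leq2}g_S\;,\label{h11}\\
 h^{1,q}(X)&=(-1)^{q+1}\sum_{S\in\cB_{q+1}}g_S\;.\label{h1q}
\end{align}
{\em The same formulae hold for each base $X_T$, if $m$ is replaced by $m_T$ and the sums are restricted to $S\subseteq T$.}
\vskip 1mm

To derive this, introduce for each base the polynomial
\begin{equation}\nonumber
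 f_S(v)=-m_Sv+\sum_q(-1)^{q+1}h^{1,q}(X_S)\,v^q\;,
\end{equation}
which satisfies $f_S(1)=\eta_S$. We have $e(A_S)=1+m_Suv$ modulo $u^2$. For a proper base, (ii) shows that $e(X_S)=1$ at $u=0$, so $f_S$ is the coefficient of $u$ in $F_S$. For $S=C$ the holomorphic top form adds a multiple of $v^{d+1}$ to this coefficient, which is of too high a degree to matter in Eq.~(\ref{lef}). We conclude that
\begin{equation}\nonumber
 \gamma_S(v):=\sum_{R\subseteq S}\mu(R,S)f_R(v)
\end{equation}
contains no power $v^q$ with $q<d_S-1$.

On the other hand, no $f_R$ has a constant term, since $h^{1,0}(X_R)=0$. For $d_R\geq2$, Serre duality together with (ii) and Eq.~(\ref{strict}) gives $h^{1,d_R}(X_R)=h^{d_R-1,0}(X_R)=0$. So $f_R$ has degree at most $\max(1,d_R-1)$. These bounds leave room for only one monomial in $\gamma_S$, and setting $v=1$ fixes its coefficient:
\begin{equation}\nonumber
 \gamma_S(v)=g_S\,v^{\max(1,d_S-1)}\;.
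\end{equation}
M\"obius inversion gives $f_T=\sum_{S\in\cB,\,S\subseteq T}\gamma_S$, and comparing coefficients proves Eqs.~(\ref{h11}) and (\ref{h1q}).

\subsection{Four-folds}
\noindent For $d=4$ the integers $\eta_S$ depend only on ordinary Euler numbers. By (ii), a proper base of dimension $0$ or $1$ is a point or a $\IP^1$. In dimension $2$ it has $\chi_S=2+h^{1,1}$, and in dimension $3$ it has $\chi_S=2+2h^{1,1}-2h^{2,1}$. Together with Eq.~(\ref{euler4}) this gives
\begin{equation}\label{eta4}
 \eta_S=-m_S+\begin{cases}
 0&d_S=0\\ 1&d_S=1\\ \chi_S-2&d_S=2\\ \chi_S/2-1&d_S=3\\ \chi/6-8&d_S=4\;.\end{cases}
\end{equation}
Eqs.~(\ref{h11}) and (\ref{eta4}) determine $h^{1,1}$ for every CICY four-fold.

The result is particularly simple if $Q$ is {\em reduced}, by which we mean that $d_S\geq2$ for all non-empty $S$. Then $\emptyset$ is the only base of dimension below two, $\eta_\emptyset=0$, and
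\begin{equation}\label{h11red}
 h^{1,1}=m+\sum_{S\in\cB_2}(\chi_S-2-m_S)\;.
\end{equation}
This holds for reduced CICYs of any dimension $d\geq3$. As a check, the Tian-Yau three-fold has $m=2$ and two cubic surfaces as its two-dimensional bases, so $h^{1,1}=2+6+6=14$. The Schoen three-fold has $m=3$ and two rational elliptic surfaces, so $h^{1,1}=3+8+8=19$. Both are the known values.

\section{Computing $h^{3,1}$}
\noindent We turn to the Hodge number which was the main difficulty in Ref.~\cite{HL}.

\subsection{The formula}
\noindent The only four-dimensional base of a four-fold is $C$. Setting $q=2,3$ in Eq.~(\ref{h1q}) therefore gives our main result.

\vskip 1mm
\noindent{\em For every CICY four-fold, with $\eta_S$ as in Eq.~(\ref{eta4}),}
\begin{align}
 h^{2,1}&=-\sum_{B\in\cB_3}\sum_{S\subseteq B}\mu(S,B)\,\eta_S\;,\label{h21}\\
 h^{3,1}&=\sum_{S\in\cB}\mu(S,C)\,\eta_S\;.\label{h31}
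\end{align}

The remaining number $h^{2,2}$ follows from Eq.~(\ref{h22}).

For reduced $Q$ we can eliminate the M\"obius function. For $S\in\cB_2$, let $\nu_S$ be the number of three-dimensional bases containing $S$. Then $\mu(B,C)=-1$ for $B\in\cB_3$ and $\mu(S,C)=\nu_S-1$, so that
\begin{align}
 h^{2,1}={}&\sum_{S\in\cB_2}\nu_S(\chi_S-2-m_S)\nonumber\\
 &-\sum_{B\in\cB_3}\Big(\frac{\chi_B}{2}-1-m_B\Big)\;,\label{h21red}\\
 h^{3,1}={}&\frac{\chi}{6}-8-m-\sum_{B\in\cB_3}\Big(\frac{\chi_B}{2}-1-m_B\Big)\nonumber\\
 &+\sum_{S\in\cB_2}(\nu_S-1)(\chi_S-2-m_S)\;.\label{h31red}
\end{align}

\subsection{A $4\times4$ configuration}
\noindent An example in which every type of term contributes is
\begin{equation}\nonumber
 \left[\begin{array}{c|cccc}
 \IP^2&2&1&0&0\\ \IP^1&1&0&1&0\\ \IP^2&0&3&0&0\\ \IP^3&0&0&2&2
 \end{array}\right].
\end{equation}
Labelling subsets by their columns, we have $d_1=d_4=d_{34}=2$ and $d_2=d_3=d_{12}=d_{134}=3$. All other non-empty subsets have $d_S\geq4$. So $Q$ is reduced, and its bases are as follows.
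\begin{equation}\nonumber
 \begin{array}{c|cccccc}
 S&\;\emptyset\;&\;1\;&\;34\;&\;12\;&\;134\;&\;C\;\\\hline
 d_S&0&2&2&3&3&4\\
 m_S&0&2&2&3&3&4\\
 \chi_S&1&7&12&6&24&288\\
 \eta_S&0&3&8&-1&8&36\\
 \mu(S,C)&0&1&0&-1&-1&1
 \end{array}
\end{equation}
The Euler numbers are easy to confirm geometrically. The surface $X_1$ is $\IP^2$ blown up in four points, and $X_{34}$ is a rational elliptic surface with twelve nodal fibres. The three-fold $X_{12}$ is a conic bundle over $\IP^2$ which degenerates over four cubic curves. Finally, $X_{134}$ and $X$ are fibre products of $X_{34}$ with a conic bundle and a K3 fibration over $\IP^1$, which gives $12\cdot2$ and $12\cdot24$.

With $\nu_1=2$ and $\nu_{34}=1$ we find
\begin{equation}\nonumber
 (h^{1,1},h^{2,1},h^{3,1},h^{2,2})=(15,7,32,218)\;.
\end{equation}
As an independent check, we can count parameters in $X=X_{12}\times_{\IP^1}X_{34}$. There are $8$ for the elliptic surface, $3$ for identifying the two copies of $\IP^1$, and $29-8=21$ for the divisor $X_{12}\subset X_1\times\IP^2$. The total is $32$.

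\subsection{Relation to the two-branch network}
\noindent The network of Ref.~\cite{HL}, adapted from Ref.~\cite{BCDL}, takes the dot product of two vectors. One is meant to detect a region in the space of matrices and the other is polynomial in the entries. Eq.~(\ref{h31}) has this shape. The vectors are indexed by the subsets $S\subseteq C$. The first has entries $\mu(S,C)$ for bases and zero otherwise, and it is constant once the ambient space and the zeros of $Q$ are fixed. The second has entries $\eta_S$, which are then polynomial in the non-zero entries of $Q$.

The polynomials differ from the features used in Ref.~\cite{HL}. They mix different columns, and Eq.~(\ref{chiS}) produces degrees up to $K+4$ rather than four. So we do not claim that the trained network had encoded Eq.~(\ref{h31}).

\section{Beyond four-folds}
\noindent For $d\geq5$ the numbers $h^{1,q}$ and the index theorem no longer fix the Hodge diamond. However, so far we have used only a small part of Eq.~(\ref{lef}).

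\subsection{All Hodge numbers in any dimension}
\noindent We drop the CICY conditions. For each base, Eq.~(\ref{chiy}) determines the homogeneous polynomial
\begin{equation}\nonumber
 \Xi_S=\sum_p(-1)^p\chi(X_S,\Omega^p)\,u^pv^{d_S-p}\;.
\end{equation}
Define linear operators $\cH_k$ on polynomials by
\begin{equation}\nonumber
 \cH_k(u^pv^q)=u^pv^q(1-u^r)(1-v^r)\;,
\end{equation}
where $r=\max(k-p-q,0)$. For bases $R\subsetneq S$ set
\begin{equation}\nonumber
 \cT_{SR}(f)=-\mu(R,S)\,\cH_{d_S}\!\left(\frac{e(A_S)}{e(A_R)}\,f\right).
\end{equation}
The ratio which appears here is a polynomial.

\vskip 1mm
\noindent{\em For every complete intersection $X$ as above,}
\begin{equation}\label{all}
 e(X)=\sum_{S_0\subsetneq\cdots\subsetneq S_k=C}\cT_{S_kS_{k-1}}\cdots\cT_{S_1S_0}\,\Xi_{S_0}\;,
\end{equation}
{\em where the sum runs over all chains of bases ending in $C$. These have $0\leq k\leq d$, and the term with $k=0$ is $\Xi_C$.}
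\vskip 1mm

For the proof, take a base $S$. The operator $\cH_{d_S}$ annihilates monomials with $p+q\geq d_S$. For $p+q<d_S$ it gives
\begin{equation}\nonumber
 u^pv^q+u^{d_S-q}v^{d_S-p}-u^{d_S-q}v^q-u^pv^{d_S-p}\;.
\end{equation}
Since $h^{p,q}=h^{d_S-q,d_S-p}$ on $X_S$, the first two terms reproduce all of $e(X_S)$ outside degree $d_S$. The last two have degree $d_S$. Hence $e(X_S)-\cH_{d_S}e(X_S)$ is homogeneous of degree $d_S$. The image of $\cH_{d_S}$ vanishes at $v=1$, where $e(X_S)$ and $\Xi_S$ agree. A homogeneous polynomial of given degree is fixed by its values at $v=1$, so
\begin{equation}\nonumber
 e(X_S)=\Xi_S+\cH_{d_S}e(X_S)\;.
\end{equation}
Now multiply Eq.~(\ref{lef}) by $e(A_S)$ and apply $\cH_{d_S}$, which annihilates the right-hand side. This leads to
\begin{equation}\nonumber
 e(X_S)=\Xi_S+\sum_{R\in\cB,\;R\subsetneq S}\cT_{SR}\,e(X_R)\;,
\end{equation}
and iterating this relation gives Eq.~(\ref{all}).

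The operators $\cT_{SR}$ depend only on $A$ and on the zeros of $Q$. By Eq.~(\ref{chiy}), the coefficients of $\Xi_S$ are polynomials in ${q^i}_a$ of degree at most $\dim A$. This has the following consequence.

\vskip 1mm
\noindent{\em For a fixed ambient space and fixed positions of the zeros in $Q$, every Hodge number of $X$ is a polynomial of degree at most $\dim A$ in the non-zero entries of $Q$.}
\vskip 1mm

Since no Calabi-Yau condition is imposed, each of these regions contains infinitely many matrices.

\subsection{CICY five-folds}
\noindent For a CICY five-fold, the numbers $h^{1,1},\ldots,h^{1,4}$ are given by Eqs.~(\ref{h11}) and (\ref{h1q}), where the index theorem gives $\eta_C=\chi/24-m$. Multiplying Eq.~(\ref{lef}) for $S=C$ by $e(A)$ and taking the coefficient of $u^2v^2$, we obtain
\begin{align}
 h^{2,2}=-\sum_{S\neq C}\mu(S,C)\big[&h^{2,2}(X_S)+b_4(A'_S)\nonumber\\
 &+(m-m_S)\,h^{1,1}(X_S)\big]\;.\label{h225}
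\end{align}
Here $h^{2,2}(X_S)$ equals $0$, $0$, $1$ and $h^{1,1}(X_S)$ for $d_S=0,1,2,3$. For $d_S=4$ it equals $\chi_S-2-2h^{1,1}+4h^{1,2}-2h^{1,3}$, with the Hodge numbers of $X_S$ taken from Section~\ref{s:h11}. The last number follows from the Euler number,
\begin{equation}\nonumber
 h^{2,3}=h^{1,1}-2h^{1,2}+2h^{1,3}+h^{2,2}-h^{1,4}-\frac{\chi}{2}\;.
\end{equation}
These formulae, or Eq.~(\ref{all}), apply in particular to the configurations left undetermined in Ref.~\cite{AALS}.

For example, consider the five-fold in $\IP^1\times\IP^3\times\IP^3$ with columns $(1,4,0)$ and $(1,0,4)$, which has $\chi=-4032$. Its proper bases are a point and two three-folds with $\chi_S=-60$ and $\eta_S=-33$. We find
\begin{align}
 (h^{1,1},h^{1,2},h^{1,3},h^{1,4})&=(3,66,0,105)\;,\nonumber\\
 (h^{2,2},h^{2,3})&=(5,1787)\;.\nonumber
\end{align}
This manifold is a fibre product of two pencils of quartic surfaces, and the values below the middle degree agree with Theorem 1.1 of Ref.~\cite{Chen}.

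\subsection{The classes behind the formula}
\noindent The bases also account for the cohomology itself. For a base $S$, let $N_S\subseteq H^*(X_S)$ be spanned by the products of classes in $H^*(A_S)$ with pull-backs from bases $R\subsetneq S$. Let $V_S\subseteq H^{d_S}(X_S)$ consist of the classes orthogonal to $N_S$ under the intersection form. Let $\cR_S$ be the quotient of $H^*(A'_S)$ by the annihilator of the class $\phi_S$ in Eq.~(\ref{phi}).

\vskip 1mm
\noindent{\em For every complete intersection $X$ as above, pull-back and cup product give an isomorphism of graded Hodge structures}
\begin{equation}\label{dec}
 H^*(X)\cong\bigoplus_{S\in\cB}V_S\otimes\cR_S\;.
\end{equation}

We first show, by induction on $|T|$, that $H^k(X_T)$ pulls back into $N_S$ for all $T\subseteq S$ and $k<d_S$. If $\bar T\neq S$ this is clear, since the pull-back factors through $X_{\bar T}$. If $\bar T=S$, then $k<d_S\leq d_T$ and the map to $H^k(X_T)$ in Eq.~(\ref{exact}) is surjective. So $H^k(X_T)$ is spanned by ambient multiples of classes of degree at most $k$ from smaller subsets, and the induction hypothesis applies.

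Taking $T=S$, we see that $N_S$ contains $H^k(X_S)$ for $k<d_S$. By the hard Lefschetz theorem for the class $\sum_{i\in I(S)}J_i$, the same is true for $k>d_S$. For $\alpha\in V_S$ and $i\in I(S)$, the class $J_i\alpha$ is then orthogonal to $H^{d_S-2}(X_S)$, so
\begin{equation}\label{kill}
 J_i\,\alpha=0\;.
\end{equation}
Thus $V_S$ is a sub-Hodge structure of the primitive cohomology. By the Hodge-Riemann relations the intersection form on $V_S$ is non-degenerate, and $H^*(X_S)=V_S\oplus N_S$. Induction over the bases now shows that $H^*(X)$ is spanned by the images $W_S$ of $V_S\otimes H^*(A'_S)$.

Next, take bases $R,S$ and classes $\alpha\in V_R$, $\beta\in V_S$, $\omega\in H^*(A)$, and set $T=R\cup S$. The class of $X$ in $X_T\times A'_T$ is $\prod_{a\notin T}x_a$. Integrating over $A'_T$ gives
\begin{equation}\nonumber
 \int_X\alpha\beta\,\omega=\int_{X_T}\alpha\beta\,\omega'
\end{equation}
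for some $\omega'\in H^*(A_T)$. By Eq.~(\ref{kill}) only the constant term of $\omega'$ contributes, so the integral vanishes unless $d_R+d_S=2d_T$. For $R\neq S$ this is excluded by Eq.~(\ref{base}), and $W_R$ is orthogonal to $W_S$. For $R=S$ and $\omega\in H^*(A'_S)$, the integral equals $\int_{X_S}\alpha\beta\,\int_{A'_S}\omega\phi_S$.

By Poincar\'e duality, mutually orthogonal subspaces which span $H^*(X)$ are non-degenerate and their sum is direct. The kernel of $V_S\otimes H^*(A'_S)\to W_S$ is therefore the radical of the form just computed. This is the tensor product of $V_S$ with the annihilator of $\phi_S$, which proves Eq.~(\ref{dec}).

For a CICY, (ii) shows that bases of dimension at most two have no odd cohomology. The terms of degree two and three in Eq.~(\ref{dec}) then read
\begin{align}
 H^2(X)&\cong{\rm im}\,H^2(A)\oplus\bigoplus_{S\in\cB_2}V_S\;,\\
 H^3(X)&\cong\bigoplus_{B\in\cB_3}H^3(X_B)\;.
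\end{align}
So the second cohomology of a CICY descends from the ambient space precisely when this is true for each of its two-dimensional bases. For a four-fold, all three-form classes come from the three-dimensional bases, and its intermediate Jacobian in degree three is isogenous to the product of theirs.

\section{Conclusion \& Outlook}
\noindent We have shown that the formula anticipated in Ref.~\cite{HL} exists. To obtain the Hodge numbers of a CICY four-fold, one lists the sets of columns which satisfy Eq.~(\ref{base}), evaluates their Euler numbers from Eq.~(\ref{chiS}) and inserts these into Eqs.~(\ref{h11}), (\ref{h21}) and (\ref{h31}). The result is exact for configurations of any size, whether or not they appear in the standard list. Eq.~(\ref{all}) does the same for all Hodge numbers in every dimension, without a Calabi-Yau condition, and shows that they are piecewise polynomial in the degrees.

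An obvious next step is to evaluate these formulae on the five-fold configurations of Ref.~\cite{AALS} and on larger sets. They also provide exact labels for testing how well neural networks extrapolate beyond their training range. For physical applications, it would be interesting to refine Eq.~(\ref{dec}) to integral cohomology, since this is what is needed to quantise four-form flux in F-theory.

\end{document}
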